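\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\mR{{\mathbb R}}
\def\pt{\partial_t}
\def\pxi{\partial_\xi}
\def\cQ{{\mathcal Q}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\oms{\omega_0^\sharp}
\def\Ts{T^\sharp}
\def\ep{\varepsilon}

\begin{document}

\title[Singularity formation for rotating shallow water]{A Short Proof of Singularity Formation for the One Dimensional Rotating Shallow Water System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rotating shallow water system, formation of singularity, Riemann invariants, energy flux}
\subjclass[2020]{35L60, 35L67, 35Q86, 76U60}

\begin{abstract}
We give a short proof of the two blow-up criteria of Cheng, Qu and Xie for the one dimensional rotating shallow water system, for every exponent $\gamma\ge1$ and with the original constants. The first criterion follows from a single Riccati inequality. For the second, which admits small gradients, we add to the weighted gradient of a Riemann invariant a function of the energy lying ahead of the characteristic. The sum obeys a linear differential inequality, which forces it to be nonnegative in a global solution. The proof uses neither a comparison principle nor a time-uniform bound for the height. It also closes a gap in the original argument, which relies on an interpolation inequality whose constant is too small by a factor of two.
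\end{abstract}

\maketitle

\section{Introduction and Main Results}

Fronts and jets in a thin rotating layer of fluid are commonly modelled by flows that depend on one horizontal variable \cite{ZMP}. In the Lagrangian mass coordinate $\xi$ and in suitable units, such a flow obeys
\begin{equation}\label{RSW}
\left\{
\begin{aligned}
&\pt h+h^2\pxi u=0,\\
&\pt u+\pxi(h^\gamma/\gamma)=v,\\
&\pt v=-u.
\end{aligned}
\right.
\end{equation}
Here $h>0$ is the height, $(u,v)$ is the horizontal velocity, and the right-hand sides come from the Coriolis force. We allow any $\gamma\ge1$; shallow water corresponds to $\gamma=2$.

The breakdown of classical solutions of hyperbolic systems has been studied through Riccati equations along characteristics since Lax \cite{Lax} and John \cite{John}. A source term can prevent breakdown below a threshold, as shown by Liu and Tadmor \cite{LT} for rotation without pressure and by Tadmor and Wei \cite{TW} for the Euler--Poisson system. For \eqref{RSW}, Cheng, Qu and Xie \cite{CQX} found a threshold for blow-up, and then showed that it can be replaced by a smaller one depending on the energy. Related results are \cite{HX,CX} for two dimensional rotating flows and \cite{BCK,HZ} for ion dynamics. Our purpose is to simplify the proof of the singularity formation result of \cite{CQX}. The global existence theorem in that paper is a separate result and is not treated here.

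Throughout, the initial data satisfy
\begin{equation}\label{IC}
(h_0-1,u_0,v_0)\in C^1(\mR)\ \text{has compact support},\qquad \inf h_0>0,
\end{equation}
and $(h,u,v)$ is the $C^1$ solution on its maximal interval $[0,\Ts)$. We keep the notation of \cite{CQX}. By \eqref{RSW}, the potential vorticity does not depend on time:
\begin{equation}\label{PV}
\frac1h+\pxi v=\omega_0(\xi),\qquad \oms:=\sup\omega_0\ge1.
\end{equation}
The weighted gradients of the Riemann invariants and their minimum are
\[
Z_j=\sqrt h\,\big[\pxi u+(-1)^jh^{\frac{\gamma-3}2}\pxi h\big]\quad(j=1,2),
\qquad m(t)=\inf_\xi\min_jZ_j(t,\xi).
\]
We say that the solution \emph{develops a singularity} if $\Ts<\infty$, the functions $h$, $1/h$, $|u|$, $|v|$, $Z_1$, $Z_2$ are bounded above on $[0,\Ts)\times\mR$, and $m(t)\to-\infty$ as $t\nearrow\Ts$.

\begin{thm}[{\cite[Theorem 1]{CQX}}]\label{thm1}
Assume \eqref{IC}. If $m(T')\le-\sqrt{2\oms}$ for some $T'\in[0,\Ts)$, then the solution develops a singularity.
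\end{thm}

To state the main theorem, introduce the energy density and the initial energy,
\[
e=\frac{u^2+v^2}2+\cQ(h),\qquad
\cQ(h)=\frac1\gamma\int_1^h(s^{\gamma-2}-s^{-2})\,ds\ge0,\qquad
E_0=\int_\mR e(0,\xi)\,d\xi,
\]
and set
\[
W_0=\max\Big\{\sup_\xi\max_jZ_j(0,\xi),\sqrt{2\oms}\Big\},\qquad G_0=W_0+\sqrt{2\oms},
\]
\[
\cF_\gamma(\alpha)=\frac{16\alpha^3}{3\gamma^3}\Big\{(\alpha+1)^{-\frac2\gamma}+(\alpha+1)^{-\frac2\gamma-1}\Big\}.
\]
The function $\cF_\gamma$ is an increasing bijection of $[0,\infty)$; see Proposition \ref{prop}(a).

\begin{thm}[{\cite[Theorem 2]{CQX}}]\label{thm2}
Assume \eqref{IC}. If
\begin{equation}\label{cond}
m(0)<-\sqrt2\,\sqrt{\oms-\big[\cF_\gamma^{-1}(G_0E_0)+1\big]^{-\frac2\gamma}},
\end{equation}
then the solution develops a singularity.
\end{thm}

\begin{remark}
The proof in \cite{CQX} builds a strict comparison principle for $m(t)$, applies it to two auxiliary differential equations, and bounds $h$ uniformly in time by interpolation. We instead suppose that the solution is global and ask how negative $Z_j$ can be. Theorem \ref{thm1} then takes a few lines. Theorem \ref{thm2} reduces to the fact that a solution of $L'\le\lambda L$ on $[0,\infty)$, with $\lambda>0$, is nonnegative if it is bounded below.
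\end{remark}

\begin{remark}\label{rem:gap}
The bound for $h$ in \cite[Lemma 8]{CQX} rests on the inequality
$\|\phi\|_{L^\infty}^3\le\frac34\|\phi\|_{L^2}^2\|\phi'\|_{L^\infty}$ of \cite[Proposition 12]{CQX}. (We refer to the arXiv text, and have not compared the journal version.) Smooth approximations of $\phi=(1-|\xi|)_+$ show that the constant cannot be less than $\frac32$. After this correction, the argument there yields Theorem \ref{thm2} only with $2G_0E_0$ in place of $G_0E_0$. That weaker statement has the very short proof given in Remark \ref{rem:weak}. Sections \ref{sec:flux} and \ref{sec:small} and the appendix are needed only to obtain the constant as stated.
\end{remark}

\begin{remark}
The weight $\sqrt h$ and the maximum principle for $Z_j$ are due to \cite{TW}. The bounds in Section \ref{sec:Rie}, which we reprove, and the idea of controlling the term $1/h$ by the energy are from \cite{CQX}. Following the minimal slope in time is a standard device in wave breaking \cite{CE}. Energy fluxes across characteristics have been used in blow-up proofs before, for instance in \cite{GHZ,HZ}. What we add is Lemma \ref{lem:flux} and the function \eqref{defL}.
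\end{remark}

Section \ref{sec:Rie} shows that it suffices to prove $\Ts<\infty$. Both theorems are proved in Section \ref{sec:sing}. Appendix \ref{app} verifies three facts about functions of one variable.

\section{Riemann Invariants and Their Weighted Gradients}\label{sec:Rie}

The only outside result we use is the classical local theory of strictly hyperbolic systems \cite[Chapter 1]{LY}. For data as in \eqref{IC}, it gives a $C^1$ solution with $h>0$ for a time that is bounded below in terms of $\inf h_0$ and the $C^1$ norm of the data. It also gives uniqueness of $C^1$ solutions in domains of determinacy. In particular, $(h,u,v)=(1,0,0)$ for $|\xi|\ge N+t$ if $N$ is large. Hence the extrema below are attained, and $m$ is continuous and nonpositive.

Write
\[
g=h^{\frac\gamma2},\qquad c=g\sqrt h,\qquad P=\frac{g^2-1}\gamma,\qquad D_j=\pt+(-1)^jc\,\pxi .
\]
The definition of $Z_j$ gives
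\begin{equation}\label{grad}
\sqrt h\,\pxi u=\frac{Z_1+Z_2}2,\qquad \frac2\gamma\,\pxi g=\frac{Z_2-Z_1}2.
\end{equation}
The Riemann invariants $R_j=u+(-1)^j\cK(h)$, with $\cK(h)=\int_1^hs^{\frac{\gamma-3}2}ds$, satisfy $D_jR_j=v$. For $r_j=\pxi R_j$ and $\{i,j\}=\{1,2\}$ it follows that
\[
D_jr_j=\frac{\gamma+1}4\,h\,r_j(r_i-r_j)+\pxi v,\qquad D_jh=-h^2r_i.
\]
No second derivatives are needed here: one integrates $D_jR_j=v$ along a characteristic and differentiates with respect to its starting point. Since $Z_j=\sqrt h\,r_j$, we obtain
\begin{equation}\label{Ric}
D_jZ_j=\sqrt h\,\Big[-\frac12Z_j^2+\frac{\gamma-1}4Z_j(Z_i-Z_j)+\pxi v\Big].
\end{equation}
The middle term is nonpositive if $Z_j\ge\max\{Z_i,0\}$ or if $Z_j\le\min\{Z_i,0\}$. Also, $\pxi v<\oms$ by \eqref{PV}.

\begin{lem}\label{lem:basic}
There is a constant $C$ such that, on $[0,\Ts)\times\mR$,
\begin{equation}\label{basic}
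Z_1,Z_2\le W_0,\qquad h^{-1/2}\le C(1+t).
\end{equation}
If $\Ts<\infty$, then the solution develops a singularity.
\end{lem}

\begin{proof}
Let $T<\Ts$. If the maximum of $Z_1,Z_2$ on $[0,T]\times\mR$ exceeded $W_0$, it would be attained by some $Z_j$ at a positive time. There $D_jZ_j\ge0$, whereas \eqref{Ric} gives $D_jZ_j<0$. Thus $Z_j\le W_0$, and $\pt h^{-1/2}=(Z_1+Z_2)/4\le W_0/2$. This proves \eqref{basic}.

Now let $\Ts<\infty$. Gronwall's inequality, applied to $D_jR_j=v$ and $\pt v=-(R_1+R_2)/2$, bounds $R_1$, $R_2$ and $v$. Hence $u$ is bounded, and so is $h$, because $\cK(\infty)=\infty$. If $m(t_n)$ stayed bounded along a sequence $t_n\nearrow\Ts$, then by \eqref{PV}, \eqref{grad} and \eqref{basic} so would $1/h$ and the $C^1$ norm at the times $t_n$. The local theory would then continue the solution past $\Ts$. Therefore $m(t)\to-\infty$.
\end{proof}

\section{Formation of Singularities}\label{sec:sing}

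By Lemma \ref{lem:basic}, it remains to show that a global solution violates the hypothesis of each theorem. \emph{In this section we assume $\Ts=\infty$.}

\subsection{The threshold}

\begin{lem}\label{lem:Ric}
If $\kappa\ge0$ and $\pxi v\le\kappa^2/2$ everywhere, then $m(t)\ge-\kappa$ for all $t$.
\end{lem}

\begin{proof}
Follow the forward $j$-characteristic from a point where $Z_j=m(t)$. By \eqref{Ric}, the upper right Dini derivative of $m$ satisfies
\[
D^+m(t)\le D_jZ_j\le\tfrac12\sqrt h\,\big(\kappa^2-m(t)^2\big).
\]
So if $m(t_0)<-\kappa$, then $m$ is nonincreasing on $[t_0,\infty)$, and \eqref{basic} gives $D^+m\le-\delta m^2/(1+t)$ there for some $\delta>0$. This says that $-1/m+\delta\log(1+t)$ is nonincreasing, which is impossible because $-1/m>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Lemma \ref{lem:Ric} gives $Z_1,Z_2\ge-\sqrt{2\oms}$ everywhere. At a point of equality, \eqref{Ric} would give $D_jZ_j<0$, and the bound would fail immediately afterwards. Hence a global solution has $m(t)>-\sqrt{2\oms}$ for all $t$.
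\end{proof}

We record that, for a global solution,
\begin{equation}\label{two}
-\sqrt{2\oms}\le Z_j\le W_0,\qquad\text{and so}\qquad -\frac{G_0}2\le Z_j\le G_0.
\end{equation}

\begin{remark}\label{rem:weak}
The weaker form of Theorem \ref{thm2} mentioned in Remark \ref{rem:gap} is now immediate. By \eqref{grad} and \eqref{two}, $|\pxi g|\le\gamma G_0/4$. Also $d\cQ/dg=2(g-1)\zeta(g)$, where $\zeta=(g+1)/(\gamma^2gh)$ is decreasing. If $g$ takes the value $1+\alpha>1$, it returns to $1$ on both sides, so conservation of energy gives
\[
E_0\ge\frac8{\gamma G_0}\int_1^{1+\alpha}\cQ\,dg\ge\frac{8\alpha^3\zeta(1+\alpha)}{3\gamma G_0}=\frac{\cF_\gamma(\alpha)}{2G_0}.
\]
Thus $\pxi v\le\oms-[\cF_\gamma^{-1}(2G_0E_0)+1]^{-2/\gamma}$, and Lemma \ref{lem:Ric} applies. This remark is not used below.
\end{remark}

\subsection{The energy ahead of a characteristic}\label{sec:flux}

System \eqref{RSW} implies $\pt e+\pxi(uP)=0$. Hence the $C^1$ function $E_+(t,\xi)=\int_\xi^\infty e(t,s)\,ds$ satisfies
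\[
0\le E_+\le E_0,\qquad D_2E_+=uP-ce.
\]
We measure the height by $z=1-1/h$, so that $\pxi v\le\oms-1+z$. For $h\ge1$ define $f$ by
\begin{equation}\label{deff}
f(z)^3=\cF_\gamma(g-1)=\frac{16}{3\gamma^3}\,\frac{(g-1)^3(g+1)}{gh}.
\end{equation}
By Proposition \ref{prop}(a), $f$ is a convex bijection of $[0,1)$ onto $[0,\infty)$ with $f'>0$. Fix $\ep>0$, and define a $C^1$ function $y(t,\xi)\in(0,1)$ and a constant $\lambda$ by
\[
f(y)^3=G_0E_++\ep,\qquad \lambda=\frac{\gamma+2}6\,G_0.
\]
The next lemma replaces a pointwise bound for the height. It allows $z$ to exceed $y$, but only while $y$ is decreasing.

\begin{lem}\label{lem:flux}
We have $D_2y\le\lambda\sqrt h\,(y-z)$ everywhere.
\end{lem}

\begin{proof}
We start from
\begin{equation}\label{Dy}
3f(y)^2f'(y)\,D_2y=G_0(uP-ce).
\end{equation}

\emph{Case $h\ge1$.} Maximizing in $u$ and using Proposition \ref{prop}(b), we get
\[
G_0(uP-ce)\le-G_0\,c\Big(\cQ-\frac{P^2}{2c^2}\Big)\le-\frac\lambda2\sqrt h\,f(z)^3.
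\]
For $p,q\ge0$ one has $q^2(p-q)\le\frac4{27}p^3\le\frac16p^3$. Together with convexity, this gives
\[
f(z)^3\ge6f(y)^2\big(f(z)-f(y)\big)\ge6f(y)^2f'(y)(z-y),
\]
and the claim follows from \eqref{Dy}.

\emph{Case $h<1$.} Let $a=\frac2\gamma(1-g)_+$. Proposition \ref{prop}(c) gives $a^2\le a^2/\sqrt h\le2\cQ$ at every point, and therefore $a|u|\le e$. By \eqref{grad} and \eqref{two}, the $C^1$ function $a^2u$ satisfies
\[
|\pxi(a^2u)|\le e\,\big(|Z_1+Z_2|+|Z_2-Z_1|\big)=2e\max_j|Z_j|\le2G_0e .
\]
Integrating over $(\xi,\infty)$ yields $a^2|u|\le2G_0E_+$. Using Proposition \ref{prop}(c) again,
\[
uP-ce\le|u|\,(|P|-ca)\le\frac{\gamma+2}4\,a^2|u|\le3\lambda E_+.
\]
Since $G_0E_+\le f(y)^3$ and $f(y)\le yf'(y)$, equation \eqref{Dy} gives $D_2y\le\lambda y$. Finally, $z<0$ and $y<1$, so $y\le y/\sqrt h=\sqrt h\,y(1-z)\le\sqrt h\,(y-z)$.
\end{proof}

\subsection{Data with small gradients}\label{sec:small}

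\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\mu=-\inf_{t\ge0}m(t)$. By \eqref{two}, $0\le\mu\le G_0/2$, and hence
\begin{equation}\label{mu}
\mu\le\frac{\gamma+3}4\,\mu\le\lambda.
\end{equation}
The reflection $(h,u,v)(t,\xi)\mapsto(h,-u,-v)(t,-\xi)$ preserves \eqref{RSW} and the numbers $\oms,G_0,E_0$, and it exchanges $Z_1$ and $Z_2$. So we may assume $\inf_{t,\xi}Z_2=-\mu$. We claim that
\begin{equation}\label{defL}
L:=\lambda(Z_2+\mu)+y+\oms-1-\frac{\mu^2}2\ge0\qquad\text{everywhere}.
\end{equation}

At a point where $L<0$ we have $\lambda(Z_2+\mu)<\mu^2/2\le\lambda\mu$, so $-\mu\le Z_2<0$. As $Z_1\ge-\mu$,
\[
Z_2(Z_1-Z_2)\le\mu(Z_2+\mu),\qquad -\frac{Z_2^2}2\le\mu(Z_2+\mu)-\frac{\mu^2}2 .
\]
Inserting these in \eqref{Ric} and using \eqref{mu}, we find
\[
D_2Z_2\le\sqrt h\,\Big[\lambda(Z_2+\mu)-\frac{\mu^2}2+\oms-1+z\Big]=\sqrt h\,(L+z-y).
\]
Multiply by $\lambda$ and add the inequality of Lemma \ref{lem:flux}. The terms $z-y$ cancel, leaving
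\[
D_2L\le\lambda\sqrt h\,L\qquad\text{wherever }L<0.
\]
Along a forward characteristic, $\int^\infty\sqrt h\,dt=\infty$ by \eqref{basic}. So if $L$ were negative at one point, it would tend to $-\infty$ along the $2$-characteristic issuing from that point. But $L\ge-\mu^2/2$. This proves \eqref{defL}.

Now evaluate \eqref{defL} along a sequence on which $Z_2\to-\mu$, use $f(y)^3\le G_0E_0+\ep$, and let $\ep\to0$. By \eqref{deff},
\[
\frac{\mu^2}2\le\oms-1+f^{-1}\big((G_0E_0)^{1/3}\big)=\oms-\big[\cF_\gamma^{-1}(G_0E_0)+1\big]^{-\frac2\gamma}.
\]
Since $m(0)\ge-\mu$, a global solution cannot satisfy \eqref{cond}.
\end{proof}

\appendix
\section{An elementary proposition}\label{app}

\begin{prop}\label{prop}
Let $\gamma\ge1$, and let $g,c,P,\cQ,z$ be the functions of $h$ defined above.
\begin{itemize}
\item[(a)] The function $f$ in \eqref{deff} is a convex bijection of $[0,1)$ onto $[0,\infty)$, and $f'>0$.
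\item[(b)] If $h\ge1$, then $\displaystyle \cQ-\frac{P^2}{2c^2}\ge\frac{\gamma+2}{12}\,\frac{f(z)^3}g$.
\item[(c)] If $h\le1$ and $a=\frac2\gamma(1-g)$, then $\displaystyle\frac{a^2}{\sqrt h}\le2\cQ$ and $\displaystyle|P|-ca\le\frac{\gamma+2}4a^2$.
\end{itemize}
\end{prop}

\begin{proof}
We use $g$ as the variable, with
\[
\frac{dh}{dg}=\frac{2h}{\gamma g},\qquad \frac{dz}{dg}=\frac2{\gamma gh},\qquad \frac{d\cQ}{dg}=\frac{2P}{\gamma gh}.
\]

(a) Clearly $f(0)=0$ and $f\to\infty$ as $g\to\infty$. Differentiation gives
\[
f'(z)=\Big(\frac{2h^2}3\Big)^{\frac13}\Big(1+\frac1g\Big)^{\frac13}B(g),\qquad
B(g)=g-\frac{g-1}{3(g+1)}-\frac{2(g-1)}{3\gamma}.
\]
For $g\ge1$ we have $B'\ge1-\frac16-\frac23=\frac16$ and $1\le B\le g$. Thus $B'/B\ge\frac1{6g}\ge\frac1{3g(g+1)}$, which says that $(1+1/g)^{1/3}B$ is nondecreasing. So $f'$ is positive and increasing.

(b) Both sides vanish at $g=1$. Their derivatives in $g$ equal $(g-1)^2/(9\gamma^3g^3h)$ times
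\[
9(\gamma+1)(g+1)^2\qquad\text{and}\qquad 8(\gamma+2)\Big(g^2+g+1-\frac{g^2-1}\gamma\Big),
\]
respectively. The first expression exceeds the second by
\[
\Big(\gamma+1+\frac{16}\gamma\Big)(g^2-1)+(10\gamma+2)(g-1)+12(\gamma-1)\ge0.
\]

(c) Here $-P=a(1+g)/2=a-\gamma a^2/4$. Since $a\le2(1-g)$ and $h\le\sqrt h$,
\[
\frac d{dg}\,\frac{a^2}{\sqrt h}=-\frac{a(4g+a)}{\gamma g\sqrt h}\ge-\frac{2a(1+g)}{\gamma gh}=2\,\frac{d\cQ}{dg}.
\]
Integrating from $g$ to $1$ gives the first inequality. The second follows from Bernoulli's inequality $c=g^{1+1/\gamma}\ge1-\frac{\gamma+1}2a$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCK} J. Bae, J. Choi and B. Kwon, \emph{Formation of singularities in plasma ion dynamics}, arXiv:2012.09657.

\bibitem{CX} Z. Chen and C. Xie, \emph{Shock formation for the 2D rotating shallow water equations with non-zero vorticity}, arXiv:2502.20051.

\bibitem{CQX} B. Cheng, P. Qu and C. Xie, \emph{Singularity formation and global existence of classical solutions for one-dimensional rotating shallow water system}, SIAM J. Math. Anal. 50 (2018), 2486--2508; arXiv:1701.02576.

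\bibitem{CE} A. Constantin and J. Escher, \emph{Wave breaking for nonlinear nonlocal shallow water equations}, Acta Math. 181 (1998), 229--243.

\bibitem{GHZ} R. T. Glassey, J. K. Hunter and Y. Zheng, \emph{Singularities of a variational wave equation}, J. Differential Equations 129 (1996), 49--78.

\bibitem{HZ} J. Holmer and K. Z. Zhang, \emph{Sharp lifespan and small-data gradient blow-up for the one-dimensional ion Euler--Poisson system}, arXiv:2612.51136.

\bibitem{HX} Y. Huang and C. Xie, \emph{Formation of singularity for the rotating shallow water system}, arXiv:2008.03899.

\bibitem{John} F. John, \emph{Formation of singularities in one-dimensional nonlinear wave propagation}, Comm. Pure Appl. Math. 27 (1974), 377--405.

\bibitem{Lax} P. D. Lax, \emph{Development of singularities of solutions of nonlinear hyperbolic partial differential equations}, J. Math. Phys. 5 (1964), 611--613.

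\bibitem{LY} T.-T. Li and W.-C. Yu, \emph{Boundary Value Problems for Quasilinear Hyperbolic Systems}, Duke University Mathematics Series V, Durham, 1985.

\bibitem{LT} H. Liu and E. Tadmor, \emph{Rotation prevents finite-time breakdown}, Phys. D 188 (2004), 262--276.

\bibitem{TW} E. Tadmor and D. Wei, \emph{On the global regularity of subcritical Euler--Poisson equations with pressure}, J. Eur. Math. Soc. 10 (2008), 757--769.

\bibitem{ZMP} V. Zeitlin, S. B. Medvedev and R. Plougonven, \emph{Frontal geostrophic adjustment, slow manifold and nonlinear wave phenomena in one-dimensional rotating shallow water. Part 1. Theory}, J. Fluid Mech. 481 (2003), 269--290.

\end{thebibliography}

\end{document}
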